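\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PE}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\un}{\underline}
\newcommand{\En}{\mathcal{E}_n}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\sap}{\mathbf{(S_{a,p})}}
\newcommand{\cdeux}{\mathbf{(C_F^2)}}
\newcommand{\HH}{\mathbf{(H)}}
\newcommand{\LF}{\mathbf{(L_F)}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\textbf{Ergodic approximation of a stationary diffusion:\\ local limit theorem and invariance principle}}
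\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study time averages of a path functional along the Euler scheme with decreasing step of an ergodic diffusion with Lipschitz coefficients. Pag\`es and Panloup proved a Central Limit Theorem for these averages and suggested that a local version and an invariance principle might hold. For elliptic diffusions we prove both, without assuming that a Poisson equation can be solved, for functionals which may be discontinuous and, after centring at the mean, for every step sequence. The local theorem holds in total variation and in uniform norm, at the Berry--Esseen rate when the mean reversion is strong enough. For degenerate diffusions, under the original assumptions, the invariance principle holds but the local theorem can fail, and we find the necessary and sufficient condition on the steps.
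\end{abstract}

\noindent\textit{AMS classification (2020)}: 60F05, 60F17, 60J60, 65C05, 65C30.

\section{Introduction}

In \cite{PP1}, Pag\`es and Panloup proposed to compute the law $\PE_\nu$ of a stationary diffusion by averaging the shifts of a single trajectory of an Euler scheme with decreasing step. In \cite{PP2} they proved a Central Limit Theorem (CLT) for this procedure. Their numerical section ends with two suggestions: the density of the normalized error should converge, and an invariance principle of Donsker type should hold. The aim of this paper is to settle these two questions and to determine which assumptions of the CLT are really needed.

Let $W$ be a $q$-dimensional Brownian motion with filtration $(\cF_t)$, and consider in $\R^d$
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t .
\end{equation}
Throughout, $b$ and $\sigma$ are \emph{Lipschitz continuous}, and the semigroup $(P_t)$, whose generator is $\mathcal A$, has a \emph{unique invariant distribution} $\nu$. The steps $\gamma_n>0$ are \emph{nonincreasing}, with
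\[
\gamma_n\to0,\qquad \Gamma_n:=\gamma_1+\dots+\gamma_n\to+\infty,\qquad\Gamma_0:=0.
\]
For $t\in[\Gamma_n,\Gamma_{n+1})$ put $\un t=\Gamma_n$ and $\gamma(t)=\gamma_{n+1}$. The \emph{genuine} and the \emph{stepwise constant} Euler schemes are
\[
\xi_t=x_0+\int_0^tb(\xi_{\un s})\,ds+\int_0^t\sigma(\xi_{\un s})\,dW_s,\qquad \bar X_t=\xi_{\un t}.
\]
The letter $Y$ stands for either of them.

Fix $T>0$ and a measurable real functional $F$ on the c\`adl\`ag paths $[0,T]\to\R^d$. Continuity of $F$ always refers to the uniform norm $\|\cdot\|_T$, and longer paths are restricted to $[0,T]$. With $\alpha^{(u)}=\alpha_{u+\cdot}$, set
\[
S_t=\int_0^tF(Y^{(\un s)})\,ds,\qquad
\bar\nu^{(n)}(Y,F)=\frac{S_{\Gamma_n}}{\Gamma_n}=\frac1{\Gamma_n}\sum_{k=1}^n\gamma_kF(Y^{(\Gamma_{k-1})}).
\]
We study the normalized error, its mean and its variance:
\[
\En=\sqrt{\Gamma_n}\,\big(\bar\nu^{(n)}(Y,F)-\PE_\nu(F)\big),\qquad m_n=\E[\En],\qquad v_n=\Var(\En).
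\]

Most earlier work deals with the marginal case $F(\alpha)=f(\alpha_0)$. There the CLT is due to Lamberton and Pag\`es \cite{LP1,LP2}, and Pag\`es and Rey \cite{PR} extended it to schemes of higher order. Pei and Xu \cite{PX} recently obtained an invariance principle for unweighted averages of Lipschitz functions, with additive noise and $\sum\gamma_k^{2-\varepsilon}<\infty$. For path functionals, the closest works are \cite{PP2} and its mixed-step variant \cite{PP3}. All these CLTs go through a regular solution of a Poisson equation, restrict the steps, and give convergence in distribution. Local limit theorems for inhomogeneous Markov chains were developed by Dolgopyat and Sarig \cite{DS}, under a condition which implies uniform exponential mixing and which the Euler scheme on $\R^d$ does not satisfy.

\medskip
\noindent\textsc{Additional notations.} $\cL(\cdot)$ denotes a law, $\dtv\in[0,1]$ the total variation distance and $\Ent(\cdot\,|\,\cdot)$ the relative entropy. The density of $\mathcal N(m,v)$ is $\mathfrak n_{m,v}$. A point of $\R^d$ is identified with a constant path. The positive constants $c,C$ may change from line to line.

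\section{Main results}
\subsection{Assumptions and background}

We use the mean-reverting assumption of \cite{LP2,PP2}. Let $a\in(0,1]$ and $p\ge1$.

\smallskip
\noindent$\sap$: There is a $\mathcal C^2$ function $V:\R^d\to[1,\infty)$, tending to $+\infty$ at infinity, with $|\nabla V|\le C\sqrt V$ and $D^2V$ bounded, such that
\[
|b|^2+\Tr(\sigma\sigma^*)\le CV^a,\qquad \langle\nabla V,b\rangle+\lambda_p\Tr(\sigma\sigma^*)\le C-cV^a .
\]
Here $2\lambda_p$ is the supremum over $\R^d$ of the positive part of the largest eigenvalue of $D^2V+(p-1)V^{-1}\nabla V\otimes\nabla V$.

\smallskip
The normalization $V\ge1$ is harmless. Since $\lambda_p$ is continuous in $p$, this assumption is \emph{open in $p$}: it implies $\mathbf{(S_{a,p'})}$ for some $p'>p$. When $p\ge2$, it is known (\cite{LP2}, see \cite[Proposition 1]{PP2}) that
\begin{equation}\label{LLN}
\frac1t\int_0^t\delta_{\xi_{\un s}}\,ds\longrightarrow\nu\quad\text{weakly, a.s.}
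\end{equation}
We set $f_F(x)=\E[F(X^x)]$ and, when the limit exists,
\[
\sigma_F^2=\lim_{t\to\infty}\frac1t\Var_\nu\Big(\int_0^tF(X^{(s)})\,ds\Big).
\]
Its existence is part of each statement below. The Poisson assumption of \cite{PP2} is the following.

\smallskip
\noindent$\cdeux$: $f_F-\nu(f_F)=\mathcal Ag_F$ for a bounded $\mathcal C^2$ function $g_F$ whose first two derivatives are bounded and Lipschitz.

\smallskip
Theorem 1 of \cite{PP2} states that $\En$ converges in law to a centred Gaussian variable if $F$ is bounded and Lipschitz, $\cdeux$ holds, $\sap$ holds with $p>2$ and $V^{p+a-1}(x)\ge c|x|$, $\nu$ is the only invariant law of $P_T$, and $\sum\gamma_k^{3/2}\Gamma_k^{-1/2}<\infty$. For $\bar X$, the exponent $3/2$ is replaced by a smaller one.

In place of $\cdeux$, we shall use nondegeneracy at a single point.

\smallskip
\noindent$\HH$: There is $x_*\in\supp\nu$ such that either $\sigma\sigma^*(x_*)$ is invertible, or $b,\sigma$ are $\mathcal C^\infty$ with bounded derivatives and satisfy the parabolic H\"ormander condition at $x_*$.

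\smallskip
A \emph{loop} at $x_*$ is a $\mathcal C^1$ map $\phi:\R\to\R^d$ equal to $x_*$ outside a compact set. We associate with it
\[
\Lambda_F(\phi)=\int_\R\big(F(\phi^{(s)})-F(x_*)\big)\,ds .
\]
This quantity plays the part of the balance of a hexagon in \cite{DS}. The assumption of the local theorem, which implies $\HH$, is:

\smallskip
\noindent$\LF$: There are $x_*\in\supp\nu$ and an open convex set $D\ni x_*$ such that $\sigma\sigma^*$ is invertible on $D$, $F$ is Lipschitz on $D$-valued paths, and $\Lambda_F(\phi)\ne0$ for some $D$-valued loop at $x_*$.

\subsection{Main results}

The first two theorems hold for both schemes and \emph{for every step sequence}.

\begin{theorem}[Local limit theorem]\label{thlocal}
Let $\delta\in(0,\frac12]$ and assume $\sap$ with $p\ge2(1+\delta)(1-a)$.

\smallskip
\noindent$(a)$ Let $F$ be bounded, $\PE_\nu$-a.e.\ continuous, and satisfy $\LF$. Then $v_n\to\sigma_F^2>0$. For large $n$, the law of $\En$ is the sum of a nonnegative measure of mass at most $C/\Gamma_n$ and of a measure with continuous density $\mathfrak p_n\ge0$ such that
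\[
\|\mathfrak p_n-\mathfrak n_{m_n,v_n}\|_{L^\infty(\R)}+\|\mathfrak p_n-\mathfrak n_{m_n,v_n}\|_{L^1(\R)}\le C\,\Gamma_n^{-\delta}.
\]
In particular,
\[
\dtv\big(\cL(\En),\mathcal N(m_n,v_n)\big)\le C\,\Gamma_n^{-\delta}.
\]

\noindent$(b)$ If $\sigma\sigma^*$ is invertible everywhere and $F$ is bounded and Lipschitz, then $\LF$ holds if and only if $\sigma_F^2>0$.
\end{theorem}

The Berry--Esseen rate $\Gamma_n^{-1/2}$ is reached as soon as $p\ge3(1-a)$, hence for every $p$ if $a\ge2/3$. By openness in $p$, some $\delta>0$ is admissible whenever $p\ge2(1-a)$. This covers all the pairs $(a,p)$ of \cite{PP2}.

Below, $\mathsf B$ is a standard real Brownian motion and $\Rightarrow$ denotes convergence in law in $\mathcal C([0,1])$ as $R\to\infty$.

\begin{theorem}[Invariance principle]\label{thdonsker}
Let $\kappa\ge0$. Assume $\HH$, and $\sap$ with $p\ge2(1-a+\kappa)$. Let $F$ be $\PE_\nu$-a.e.\ continuous, with $|F(\alpha)|\le C\sup_{t\le T}V^\kappa(\alpha_t)$. Then $v_n\to\sigma_F^2<\infty$ and
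\[
\Big(\frac{S_{Rt}-\E[S_{Rt}]}{\sqrt R}\Big)_{t\in[0,1]}\Rightarrow\sigma_F\mathsf B .
\]
In particular, $\En$ converges in law to $\mathcal N(0,\sigma_F^2)$ if and only if $m_n\to0$.
\end{theorem}

Thus the steps matter only through the deterministic bias $m_n$. To bound it, set
\[
e(h)=\sqrt h\quad\text{if }Y=\xi,\qquad\qquad e(h)=\sqrt{h\log(2+1/h)}\quad\text{if }Y=\bar X .
\]

\begin{theorem}[Centring]\label{thbias}
Assume $\sap$ with $p\ge2$.

\smallskip
\noindent$(a)$ Let $F$ be bounded and Lipschitz. Assume that $\sigma\sigma^*\ge cI$, or that $\cdeux$ holds. Then $|m_n|\le C\,\Gamma_n^{-1/2}\sum_{k\le n}\gamma_ke(\gamma_k)$. If
\begin{equation}\label{step}
\sum_{k=1}^n\gamma_k\,e(\gamma_k)=o\big(\sqrt{\Gamma_n}\big),
\end{equation}
then $\big(R^{-1/2}(S_{Rt}-Rt\,\PE_\nu(F))\big)_{t\in[0,1]}\Rightarrow\sigma_F\mathsf B$.

\smallskip
\noindent$(b)$ If $\sigma$ is constant with $\sigma\sigma^*$ invertible, $b$ has a Lipschitz derivative and $Y=\xi$, one may take $e(h)=h$.

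\smallskip
\noindent$(c)$ Let $\sigma\sigma^*\ge cI$ and $F=G\,\mathbf 1_{\{\Psi\le\ell\}}$, where $G$ is bounded and Lipschitz, $\Psi$ is Lipschitz and $\PE_\nu(|\Psi-\ell|\le\varepsilon)=O(\varepsilon)$. Then the conclusions of $(a)$ and $(b)$ hold with $e^{\mu/(\mu+1)}$ in place of $e$, for any $1\le\mu<2(p+a-1)/a$.
\end{theorem}

By Kronecker's lemma, the step conditions of \cite{PP2} imply \eqref{step}, so Theorem \ref{thbias}$(a)$ contains the CLT of \cite{PP2} for both schemes. In the uniformly elliptic case, Theorems \ref{thlocal} and \ref{thbias} show that this CLT holds without $\cdeux$, and that it holds in total variation whenever $\sigma_F^2>0$. The last theorem shows what cannot be improved under the assumptions of \cite{PP2} alone.

\begin{theorem}\label{thsharp}
Call $(b,\sigma,F)$ admissible if it satisfies the assumptions of \cite[Theorem 1]{PP2} recalled above, other than those on the steps.

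\smallskip
\noindent$(a)$ For each of the two schemes there is an admissible triple such that, for every step sequence violating \eqref{step}, $\En$ does not converge in law to $\mathcal N(0,\sigma_F^2)$.

\smallskip
\noindent$(b)$ There are an admissible triple with $\sigma_F^2>0$ and a starting point such that $\En$ does not converge in total variation when $\gamma_n=\gamma_1n^{-\rho}$, $\rho\in(\frac12,1]$ and $\gamma_1$ is small enough.
\end{theorem}

\begin{remark}
Barrier payoffs, which are used in the simulations of \cite{PP2} but lie outside its theorems, are covered for uniformly elliptic diffusions. Take $F(\alpha)=f(\alpha_T)\mathbf 1_{\{\sup_{t\le T}\alpha^1_t\le\ell\}}$, with $f$ bounded, Lipschitz and nonconstant on $D=\{x^1<\ell\}$. Then $\LF$ holds, since $\Lambda_F(\phi)=\int(f(\phi_s)-f(x_*))ds$ for loops in $D$. The condition of Theorem \ref{thbias}$(c)$ implies a.e.\ continuity, and it holds for almost every level $\ell$ because a distribution function is a.e.\ differentiable. The Heston model itself is not covered, as its coefficients are not Lipschitz.
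\end{remark}

\begin{remark}
The exceptional measure in Theorem \ref{thlocal} cannot be dropped: for a barrier payoff, $S_{\Gamma_n}$ has an atom at $0$. The Lipschitz condition in $\LF$ cannot be weakened to a H\"older condition: if $X$ is an Ornstein--Uhlenbeck process and $F(\alpha)$ is the Cantor function at $\alpha_0$, then $\cL(\En)$ is purely atomic.

The threshold $p\ge2(1-a)$ for bounded functionals is sharp too. Let $1\le p<2(1-a)$, $V=1+x^2$, $\sigma^2=V^a$ and $b=-(\frac32-2a)xV^{a-1}$. Then $\lambda_p=2p-1$, $\sap$ holds, and $\nu$ has a density $\nu'$ proportional to $V^{a-3/2}$. For $F(\alpha)=\arctan\alpha_0$, the classical formula $\sigma_F^2=4\int(\int_x^\infty\arctan\,d\nu)^2(\sigma^2\nu')^{-1}dx$ has an integrand of order $1/|x|$, so $\sigma_F^2=\infty$.
\end{remark}

Let us comment on the complexity. If $\gamma_n\propto n^{-\rho}$, the fluctuations around the mean are Gaussian and of order $n^{-(1-\rho)/2}$ for every $\rho\in(0,1)$. Condition \eqref{step} reads $\rho>1/2$. By Theorem \ref{thsharp}$(a)$, the resulting exponent $1/4$ of \cite{PP2} is optimal under the assumptions of that paper. In the setting of Theorem \ref{thbias}$(b)$ the condition becomes $\rho>1/3$, as in the marginal case. We do not determine the optimal step condition for the genuine scheme within the class of elliptic diffusions with nonconstant $\sigma$.

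\smallskip
The plan is as follows. Section \ref{prelim} gives mixing bounds which are uniform in the step. Section \ref{secreg} contains the main new argument: a loop with $\Lambda_F(\phi)\neq0$ creates an absolutely continuous component in each block of time, with a mass that does not vanish with the step. Section \ref{secchar} deals with low frequencies. Theorems \ref{thlocal}--\ref{thbias} are proved in Section \ref{secproof} and Theorem \ref{thsharp} in Section \ref{secex}.

\section{Preliminaries}\label{prelim}

By openness in $p$, we assume from now on that $p>1$ and that the inequalities imposed on $p$ are strict.

Consider a grid $\pi=\{0=s_0<s_1<\dots\}$, with steps $h_i=s_{i+1}-s_i$ and mesh $|\pi|\le\gamma_1$. Let $\xi^{x,\pi}$ and $Y^{x,\pi}$ be the schemes on $\pi$ started at $x$. We use the classical finite horizon estimates: for all $\tau,\mu>0$, uniformly in $x$ and $\pi$,
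\begin{gather}
\E\sup_{t\le\tau}\big(V^\mu(\xi^{x,\pi}_t)+V^\mu(X^x_t)\big)\le CV^\mu(x),\label{mom}\\
\big\|\,\|Y^{x,\pi}-X^x\|_\tau\big\|_{L^\mu}\le C\,e(|\pi|)\,V^{a/2}(x).\label{strong}
\end{gather}
They follow from the Burkholder--Davis--Gundy and Gronwall inequalities and, for $\bar X$, from the moments of the Brownian modulus of continuity. In the setting of Theorem \ref{thbias}$(b)$ the genuine scheme is the Milstein scheme, and \eqref{strong} holds with $e(h)=h$.

We cut time into \emph{blocks}. Fix any $L\ge T+\gamma_1+2$ and set
\[
t_k=\un{kL},\qquad Z_k=\xi_{t_k},\qquad \omega_k=(\xi_{t_k+t})_{0\le t\le t_{k+1}-t_k},\qquad G_k=S_{t_{k+1}}-S_{t_k}.
\]
Then $(Z_k)$ is an inhomogeneous Markov chain, whose kernels are denoted by $Q_{k,n}$, and $G_k$ is a function of $(\omega_k,\omega_{k+1})$.

We say that the coefficients are in \emph{normal form} if $q=d$ and $\sigma$ is symmetric with $\sigma\ge cI$. The laws of $X$ and of the schemes depend only on $b$ and $\sigma\sigma^*$, and $(\sigma\sigma^*)^{1/2}$ is Lipschitz \cite{AY}. So uniformly elliptic coefficients can be put in normal form. If $\sigma\sigma^*$ is invertible on a compact convex set $K$, we \emph{localize on $K$} by composing $b$ and $(\sigma\sigma^*)^{1/2}$ with the projection onto $K$. The new coefficients are bounded, Lipschitz and in normal form. The law of the scheme is unchanged on the paths which stay in $K$.

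Write $\Delta W_i=W_{s_{i+1}}-W_{s_i}$ and $\Delta_i(y)=h_ib(y)+\sigma(y)\Delta W_i$. Part $(ii)$ of the next lemma is a discrete form of Wang's coupling \cite{Wa}; see also \cite{AC}.

\begin{lemma}\label{lement}
Let the coefficients be in normal form and let $s_J\le\tau$.

\noindent$(i)$ Let $y_i,y_i',w_i$ be functions of $(\Delta W_j)_{j<i}$, with $y_0=x$, and let $\theta_i\in[0,1]$ be constants. If
\[
y_{i+1}=y_i+(1-\theta_i)\Delta_i(y_i)+\theta_i\Delta_i(y_i')+h_iw_i\qquad(i<J),
\]
then
\[
\Ent\big(\cL((y_i)_{i\le J})\,\big|\,\cL((\xi^{x,\pi}_{s_i})_{i\le J})\big)\le C\sum_{i<J}\E\big[h_i|w_i|^2+\theta_i^2|y_i-y_i'|^2\big].
\]
$(ii)$ $\Ent\big(\cL(\xi^{x',\pi}_{s_J})\,|\,\cL(\xi^{x,\pi}_{s_J})\big)\le C_\tau|x-x'|^2/s_J$, and $\Ent\big(P_1(x',\cdot)\,|\,P_1(x,\cdot)\big)\le C|x-x'|^2$.
\end{lemma}

\begin{proof}
$(i)$ Given $(\Delta W_j)_{j<i}$, the vector $y_{i+1}$ is Gaussian with covariance $h_iA^2$, where $A=(1-\theta_i)\sigma(y_i)+\theta_i\sigma(y_i')\ge cI$. The Euler transition from $y_i$ has covariance $h_iB^2$, where $B=\sigma(y_i)$. The relative entropy of the first Gaussian law with respect to the second is
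\[
\frac{h_i}2\big|B^{-1}\big(w_i+\theta_i(b(y_i')-b(y_i))\big)\big|^2+\frac12\sum_j(u_j^2-1-\log u_j^2),
\]
where the $u_j$ are the singular values of $B^{-1}A$. Now $u^2-1-\log u^2\le(u-1/u)^2$, and both $|u_j-1|$ and $|1/u_j-1|$ are at most $C\|A-B\|\le C\theta_i|y_i-y_i'|$. The chain rule and the convexity of entropy give the claim.

$(ii)$ Let $y_i'=\xi^{x',\pi}_{s_i}$, $\tau_i=1-s_i/s_J$ and $y_i=y_i'+\tau_id_i$, where
\[
d_0=x-x',\qquad d_{i+1}=d_i+\tau_i^{-1}\big(\Delta_i(y_i)-\Delta_i(y_i')\big).
\]
The coefficients of this recursion are bounded by $C|d_i|$, so $\E|d_i|^2\le C_\tau|x-x'|^2$. Part $(i)$ applies with $\theta_i=1-\tau_{i+1}/\tau_i$ and $w_i=-d_i/s_J$, and $\theta_i|y_i-y_i'|=h_i|d_i|/s_J$. Since $y_J=y_J'$, the first bound follows. The second follows by lower semicontinuity as $|\pi|\to0$.
\end{proof}

\begin{lemma}\label{lemover}
Assume $\sap$ and $\HH$. For every compact set $K$ there are $m\ge1$ and $\varepsilon>0$ such that, for all large $k$,
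\[
\sup_{x,y\in K}\dtv\big(Q_{k,k+m}(x,\cdot),Q_{k,k+m}(y,\cdot)\big)\le1-\varepsilon .
\]
\end{lemma}

\begin{proof}
Since $\mathcal AV\le C-cV^a$, the measures $t^{-1}\int_0^tP_s(x,\cdot)ds$ are tight, and so they converge to $\nu$. Hence every open set $U\ni x_*$ is accessible: for each $x$ there is $s$ such that $P_s(\cdot,U)>0$ at $x$, and then near $x$ by the Feller property.

We claim that there are an open ball $U\ni x_*$, a time $\tau$ and a nontrivial interval $I$ such that:
\begin{itemize}
\item[(1)] $\dtv(\cL(\xi^{x,\pi}_s),\cL(\xi^{y,\pi}_s))\le3/4$ for $x,y\in U$ and $|\pi|$ small, where $s$ is the last grid point before $\tau$;
\item[(2)] $P_t(x,U)>0$ for $x\in U$ and $t\in I$.
\end{itemize}
Suppose first that $\sigma\sigma^*(x_*)$ is invertible, and localize on a closed ball centred at $x_*$. Choose $\tau$ so small that schemes started near $x_*$ leave this ball before $\tau$ with probability at most $1/4$. Lemma \ref{lement}$(ii)$ and Pinsker's inequality give (1) for $U$ small. The support theorem for uniformly elliptic diffusions \cite[Section I.8]{Ba} gives (2).

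In the H\"ormander case take $\tau=1$. If $x\to x_*$ and $|\pi|\to0$, then $\xi^{x,\pi}_s\to X_1^{x_*}$ in every $L^\mu$. These variables are classically bounded in every Malliavin space $\mathbb D^{2,\mu}$, so by interpolation they converge in every $\mathbb D^{1,\mu}$. The Malliavin matrix of $X_1^{x_*}$ is a.s.\ invertible. By \cite{ABP}, convergence in $\mathbb D^{1,\mu}$, $\mu\ge d$, to such a vector implies convergence of the laws in total variation. This proves (1) for every small $U$. Next, $P_t(x,\cdot)$ has a density which is jointly continuous for $(t,x)$ near $(1,x_*)$ \cite{KS}. It is therefore positive on a nonempty open product set $I_0\times U\times U'$ with $x_*\in U$. By accessibility, $P_s(\cdot,U)>0$ on a nonempty open subset of $U'$ for some $s$. So (2) holds with $I=I_0+s$.

Finite sums of elements of $I$ cover a half-line. By (2), accessibility and compactness, there is a time $t$ with $\inf_KP_t(\cdot,U)>0$. By \eqref{strong} and compactness, for small mesh, a scheme started in $K$ is in $U$ at the last grid point before $t$ with probability at least $c$. Two independent copies are both in $U$ with probability at least $c^2$. By (1), they can then be coupled with probability at least $1/4$. Take $\varepsilon=c^2/4$ and $mL>t+\tau+\gamma_1$.
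\end{proof}

For elliptic schemes with constant step, mixing bounds uniform in the step appear in \cite{Ku}. The following proof uses ideas from \cite{DFMS,HM,PeR}.

\begin{prop}\label{propmix}
Assume $\sap$. Let $0<\varsigma<p+a-1$, and let $r>0$ satisfy $r(1-a)\le\varsigma$. Then
\[
\sup_{t\ge0}\E V^\varsigma(\xi_t)<\infty\qquad\text{and}\qquad\nu(V^\varsigma)<\infty .
\]
If $\HH$ holds too, then
\begin{equation}\label{tvmix}
\dtv\big(Q_{k,k+n}(x,\cdot),Q_{k,k+n}(y,\cdot)\big)\le C(1+n)^{-r}\big(V^\varsigma(x)+V^\varsigma(y)\big)
\end{equation}
for all $k,n,x,y$, and $\dtv(P_t(x,\cdot),\nu)\le C(1+t)^{-r}V^\varsigma(x)$.
\end{prop}

\begin{proof}
Put $\cV=V^p$ and $\vartheta=\varsigma/p$. Let $\eta=(1-a)/p$ if $a<1$, and take $\eta>0$ small if $a=1$. In both cases $\vartheta<1-\eta$ and $\vartheta/\eta\ge r$.

\emph{Step 1: drift.} Let $\Delta=hb(x)+\sigma(x)W_h$. We have $D^2\cV\le2p\lambda_pV^{p-1}I$. As $\sqrt V$ is Lipschitz, $V^{p-1}\le(1+\varepsilon)V^{p-1}(x)+C_\varepsilon|\Delta|^{2p-2}$ on the segment $[x,x+\Delta]$. Also $\E|\Delta|^{2p}\le Ch^pV^{p+a-1}(x)$. Taking $\varepsilon$ and then $h$ small, Taylor's formula gives
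\[
\E\cV(x+\Delta)\le\cV(x)+h\big(C-cV^{p+a-1}(x)\big).
\]
Moreover $\E|\xi_s^{x,\pi}-x|\le C\sqrt{sV(x)}$ for $s\le1$. So $V(\xi^{x,\pi}_s)\ge V(x)/4$ with probability at least $1/2$, for each $s$ in a fixed neighbourhood of $0$. Summing over the steps of a block, we obtain for $k\ge k_0$
\begin{equation}\label{drift}
Q_{k,k+1}\cV\le\cV-c_1\cV^{1-\eta}+C_1 .
\end{equation}
Let $K$ be the compact set $\{c_1\cV^{1-\eta}\le4C_1\}$.

\emph{Step 2: a supermartingale.} Let $U_j\ge0$ be adapted to some filtration and satisfy
\begin{equation}\label{super}
\E_j[U_{j+1}]\le U_j-cU_j^{1-\eta}.
\end{equation}
The map $u\mapsto(u^\eta+t)^{1/\eta}$ is concave, and $(u-cu^{1-\eta})^\eta\le u^\eta-c\eta$. Hence $(U_j^\eta+c\eta j)^{1/\eta}\mathbf 1_{\{U_j>0\}}$ is a supermartingale. Since a probability is at most its $\vartheta$-th power, we get for $j\ge1$
\begin{equation}\label{super2}
\E_0[U_j^\vartheta]\le CU_0\,j^{-(1-\vartheta)/\eta},\qquad \PE_0(U_j>0)\le CU_0^\vartheta\, j^{-\vartheta/\eta}.
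\end{equation}

\emph{Step 3: moments.} By \eqref{drift}, the process $\cV(Z_j)$, set to $0$ from its first visit to $K$ on, satisfies \eqref{super}. Decompose $\E V^\varsigma(Z_n)$ according to the last visit to $K$ in $[k_0,n]$, if any. The first bound in \eqref{super2} gives
\[
\E V^\varsigma(Z_n)\le C+C\sum_{j\ge1}j^{-(1-\vartheta)/\eta}<\infty .
\]
Intermediate times are handled by \eqref{mom}.

\emph{Step 4: coupling.} Take $m,\varepsilon$ from Lemma \ref{lemover}. We move two copies $Z,Z'$ of the chain as follows. If both are in $K$, they make $m$ steps with a maximal coupling of the endpoints. Otherwise they make one step. Once equal, they stay equal. Let $U_j$ be the value after $j$ moves of
\[
\mathbf 1_{\{Z\ne Z'\}}\big(A+\cV(Z)+\cV(Z')\big),\qquad A=(2mC_1+1)/\varepsilon .
\]
Suppose $Z\neq Z'$. On $K^2$ this quantity is bounded, and its mean decreases by at least $1$ in one move. Outside $K^2$ its mean decreases by at least $\frac{c_1}2(\cV^{1-\eta}(Z)+\cV^{1-\eta}(Z'))$. So \eqref{super} holds. The left side of \eqref{tvmix} is at most $\PE(U_{\lfloor n/m\rfloor}>0)$, and \eqref{super2} gives \eqref{tvmix} for large $k$. The remaining values of $k$ only affect the constant, by \eqref{mom}.

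Finally, \eqref{drift} and Lemma \ref{lemover} pass to the limit $k\to\infty$. So Steps 3 and 4 apply to $P_L$ as well, which gives the statements on $\nu$ and $P_t$.
\end{proof}

Under $\HH$, the Markov property now shows that $(\omega_k)$ is $\beta$-mixing with coefficients $O(n^{-r})$. We also need a two-sided form, obtained by applying this bound on each side of an interval. Let $U$ be a function of the blocks with index in an interval $I$, and $H$ a function of the blocks at distance at least $n$ from $I$. Then
\begin{equation}\label{cov}
|\Cov(U,H)|\le C(1+n)^{-r}\|U\|_\infty\|H\|_\infty .
\end{equation}
For complex variables, $\Cov(U,H)$ means $\E[UH]-\E U\,\E H$.

\begin{lemma}\label{lemvar}
Under the assumptions of Theorem \ref{thdonsker}, $Z_k$ converges in law to $\nu$ and $\Var(S_t)/t\to\sigma_F^2<\infty$. Moreover, one can choose $r$ and $\mu>2$ such that $r(1-2/\mu)>1$ and $\sup_s\|F(Y^{(\un s)})\|_{L^\mu}<\infty$.
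\end{lemma}

\begin{proof}
Increasing $\kappa$ slightly, assume $\kappa>0$. Choose $\varsigma\in(2\kappa+1-a,\,p+a-1)$ and $\mu=\varsigma/\kappa$. Take $r=\varsigma/(1-a)$, or $r$ large if $a=1$. The last assertion follows from Proposition \ref{propmix} and \eqref{mom}.

For fixed $j$, by tightness and \eqref{strong}, the bounded Lipschitz distance between $\cL(Z_{k+j})$ and $\cL(Z_k)P_{jL}$ tends to $0$ as $k\to\infty$. The latter law is within $Cj^{-r}$ of $\nu$. So $Z_k\to\nu$ in law.

By Skorokhod's representation and \eqref{strong}, copies of the processes $Y^{(t_k)}$ converge in probability, locally uniformly, to a stationary solution $X$. For each $u$, $F$ is a.s.\ continuous at $X^{(u)}$. With the $L^\mu$ bound, this shows that $\Cov(G_k,G_{k+j})$ converges, as $k\to\infty$, to the corresponding covariance for $X$. By Davydov's inequality these covariances are $O((1+j)^{-r(1-2/\mu)})$, uniformly in $k$. Dominated convergence concludes the proof.
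\end{proof}

\section{Regularization inside a block}\label{secreg}

In this section and the next one, the assumptions of Theorem \ref{thlocal}$(a)$ are in force. We can thus take $r>1+2\delta$ in \eqref{cov}.

Shifting the loop $\phi$ of $\LF$, we assume that it equals $x_*$ outside $[T+2,T'-3]$ for some $T'$. We take $L=T'+T+\gamma_1+2$. Consider a block $k$ so late that its steps are smaller than $1$. Measure time from $t_k$, and let $0=s_0<\dots<s_J=t_{k+1}-t_k$ be its grid. Let $s'$ and $s''$ be the last grid points before $T+2$ and $T'$. We call $(s',s'')$ the \emph{core} of the block. Set
\[
O_k=\text{the restriction of $\omega_k$ to }[0,s']\cup[s'',s_J],\qquad
A_k=\sum_{i:\,s_i+T\le s_J}h_i\,F(Y^{(t_k+s_i)}).
\]
Both are functions of $\omega_k$, defined on all continuous paths on $[0,s_J]$. Every window of length $T$ which meets the core lies in the block, so it is counted in $A_k$. Let $\zeta_k=\zeta_k(O_k)$ be the total mass of the minimum of the two measures $\cL(A_k\,|\,O_k)$ and $\Leb$.

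\begin{prop}\label{propreg}
$\liminf_{k\to\infty}\E[\zeta_k]>0$.
\end{prop}

As in the stratification method \cite{DLS}, we study $A_k$ along one-parameter families of paths. A Cameron--Martin shift of $W$ would move the path outside the core, and a shift of the path itself has unbounded entropy as the step vanishes when $\sigma$ is not constant. We use instead a strong feedback control, followed by a forced coalescence.

\begin{proof}
Suppose that $\E\zeta_k\to0$ along a subsequence, to which we restrict $k$.

\emph{Step 1: an exceptional set of paths.} The Hahn decomposition of $\cL(O_k,A_k)-\cL(O_k)\otimes\Leb$ gives a Borel set $E_k$, with sections $E_k(o)\subset\R$, such that
\[
\PE\big(A_k\notin E_k(O_k)\big)+\E\big[\Leb(E_k(O_k))\big]=\E\zeta_k .
\]
Hence there are $\varepsilon_k\to0$ such that the set of paths
\[
\mathcal X_k=\{A_k\notin E_k(O_k)\}\cup\{\Leb(E_k(O_k))>\varepsilon_k\}
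\]
satisfies $\PE(\omega_k\in\mathcal X_k)\to0$. Since $Z_k\to\nu$ in law and $x_*\in\supp\nu$, there are points $x_k\to x_*$ such that
\begin{equation}\label{except}
\PE\big(\xi^{x_k,\pi_k}\in\mathcal X_k\big)\to0,
\end{equation}
where $\pi_k$ is the grid of block $k$. Choose a compact convex set $K\subset D$ whose interior contains $\phi(\R)$. In Steps 2 to 4 the coefficients are localized on $K$.

\emph{Step 2: a family of paths which agree outside the core.} For $z\in[0,1]$, let $\phi^z=x_*+z(\phi-x_*)$. Put $\tau_i=\min(1,(s''-s_i)_+)$. Fix a gain $\lambda\ge1$, and take $k$ so large that $\lambda h_i\le1$ for all $i$. Define
\begin{align*}
y_i^z&=\phi^z(s_i)+u_i+\tau_id_i^z,\\
u_{i+1}&=(1-\lambda h_i)u_i+\Delta_i(y_i^0),& u_0&=x_k-x_*,\\
d^z_{i+1}&=(1-\lambda h_i)d_i^z+\tau_i^{-1}\big(\Delta_i(y_i^z)-\Delta_i(y_i^0)\big),& d_0^z&=0,
\end{align*}
where the last term is $0$ if $\tau_i=0$. Note that $d^0\equiv0$. Let $\omega^z$ be the piecewise linear interpolation of $(y_i^z)$, to which we add on $[s_i,s_{i+1}]$ the Brownian bridge of $W$ on this interval multiplied by $\sigma(y_i^z)$. The genuine scheme is obtained from its grid values by the same rule, and the bridges are independent of the increments $\Delta W_i$.

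We have $y_i^z=y_i^0$ if $s_i\le s'$ or $s_i\ge s''$. Hence
\begin{equation}\label{sameO}
O_k(\omega^z)\ \text{ does not depend on }z .
\end{equation}
Since $\phi(s_i)=x_*$ whenever $\tau_i<1$, we also have
\begin{equation}\label{ydiff}
|y_i^z-y_i^{z'}|\le\tau_i\big(C|z-z'|+|d_i^z-d_i^{z'}|\big).
\end{equation}

\emph{Step 3: the family follows the loops.} Consider any recursion
\[
U_0=0,\qquad U_{i+1}=(1-\lambda h_i)U_i+M_{s_{i+1}}-M_{s_i}.
\]
Summation by parts shows that $U_j$ is a convex combination, with deterministic weights, of the differences $M_{s_j}-M_{s_i}$, $i<j$. The same combination of the lags $s_j-s_i$ is at most $1/\lambda$, as one sees by taking $M_t=t$ in the recursion. By Jensen's inequality,
\[
\max_j|U_j|\le\lambda^{-1/4}[M]_{1/4},
\]
where $[M]_{1/4}$ is the H\"older seminorm of exponent $1/4$. If $M$ is an It\^o process whose coefficients are bounded by $\Theta$ in $L^8$ at each time, Kolmogorov's criterion gives $\|[M]_{1/4}\|_{L^8}\le C\Theta$.

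We apply this to $u$, and to $d^z-d^{z'}$ using \eqref{ydiff}. With $C$ independent of $k$ and $\lambda$,
\begin{align*}
\big\|\max_i|u_i|\big\|_{L^8}&\le|x_k-x_*|+C\lambda^{-1/4},\\
\big\|\max_i|d_i^z-d_i^{z'}|\big\|_{L^8}&\le C\lambda^{-1/4}\Big(|z-z'|+\big\|\max_i|d_i^z-d_i^{z'}|\big\|_{L^8}\Big).
\end{align*}
The last norm is finite for fixed $k$. For large $\lambda$ it is therefore at most $C\lambda^{-1/4}|z-z'|$. Two consequences follow, the second by Kolmogorov's criterion in the variable $z$:
\begin{gather}
\big\|\,\|\omega^z-\omega^{z'}\|_{s_J}\big\|_{L^2}\le C|z-z'|,\label{lipz}\\
\limsup_k\Big\|\sup_z\|\omega^z-\phi^z\|_{s_J}\Big\|_{L^2}\le C\lambda^{-1/4}.\label{track}
\end{gather}

Put $\mathsf a(z)=A_k(\omega^z)$. For both schemes, $A_k(\phi)-A_k(x_*)\to\Lambda_F(\phi)$ by convergence of Riemann sums. Also, $A_k$ is Lipschitz on $K$-valued paths, uniformly in $k$. By \eqref{track}, we can fix $\lambda$ so that for large $k$ the event
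\[
\mathcal G=\big\{\text{all the paths $\omega^z$ stay in $K$, and }|\mathsf a(1)-\mathsf a(0)|\ge\tfrac12|\Lambda_F(\phi)|\big\}
\]
has probability at least $1/2$. On $\mathcal G$, the function $\mathsf a$ is a finite composition of Lipschitz maps, so it is Lipschitz with a random constant. By \eqref{lipz} and Fatou's lemma,
\begin{equation}\label{deriv}
\E\Big[\mathbf 1_{\mathcal G}\int_0^1|\mathsf a'(z)|^2dz\Big]\le C .
\end{equation}

\emph{Step 4: each path of the family has bounded entropy.} The sequence $y^z$ has the form of Lemma \ref{lement}$(i)$, with $y'=y^0$, with $\theta_i=1-\tau_{i+1}/\tau_i$ (and $\theta_i=0$ if $\tau_i=0$), and with
\[
h_iw_i=\phi^z(s_{i+1})-\phi^z(s_i)-\lambda h_iu_i+(\tau_{i+1}-\tau_i-\lambda h_i\tau_{i+1})d_i^z .
\]
Thus $|w_i|\le C\lambda(1+|u_i|+|d_i^z|)$. By \eqref{ydiff}, $\theta_i|y_i^z-y_i^0|\le h_i(C+|d_i^z|)$. So the entropy of $\cL(\omega^z)$ with respect to the law of the localized scheme started at $x_k$ is bounded, uniformly in $k$ and $z$.

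Recall that $\mu'(A)\log(1/\mu''(A))\le\Ent(\mu'|\mu'')+\log2$ for any probabilities $\mu',\mu''$ and any event $A$. Take for $A$ the set of $K$-valued paths in $\mathcal X_k$, whose probability is unaffected by the localization. By \eqref{except},
\begin{equation}\label{rare}
\sup_z\PE\big(\mathcal G\cap\{\omega^z\in\mathcal X_k\}\big)\to0 .
\end{equation}

\emph{Step 5: conclusion.} Let $\mathcal Z=\{z:\omega^z\in\mathcal X_k\}$. By \eqref{sameO}, all the values $\mathsf a(z)$ with $z\notin\mathcal Z$ lie in one set of Lebesgue measure at most $\varepsilon_k$. On $\mathcal G$, the set $\mathsf a(\mathcal Z)$ has measure at most $\int_{\mathcal Z}|\mathsf a'|$. The intermediate value theorem gives
\[
\tfrac12|\Lambda_F(\phi)|\le\varepsilon_k+\int_{\mathcal Z}|\mathsf a'(z)|\,dz\qquad\text{on }\mathcal G .
\]
Take expectations and use the Cauchy--Schwarz inequality with \eqref{deriv} and \eqref{rare}:
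\[
\tfrac14|\Lambda_F(\phi)|\le\varepsilon_k+C\,\E[\mathbf 1_{\mathcal G}\Leb(\mathcal Z)]^{1/2}\to0 .
\]
This contradicts $\LF$.
\end{proof}

Consequently, there are $c_0>0$ and $k_0$ such that $\PE(\zeta_k\ge c_0)\ge c_0$ for $k\ge k_0$. We call such a block \emph{good} if $\zeta_k\ge c_0$. For a good block,
\begin{equation}\label{split}
\cL(A_k\,|\,O_k)=c_0\,l_k(x)\,dx+(1-c_0)\mu_k ,
\end{equation}
where $\mu_k$ is a probability and $l_k\le1/c_0$ is a probability density. As $F$ is bounded, $l_k$ is supported in a fixed bounded interval. Therefore
\begin{equation}\label{fourier}
|\widehat{l_k}(\theta)|\le1-c\min(\theta^2,1),\qquad\int|\widehat{l_k}|^2\le C .
\end{equation}
The second bound is Plancherel's identity. For the first, write $1-|\widehat{l_k}(\theta)|=\int(1-\cos(\theta x-\psi))l_k(x)dx$ for a suitable $\psi$. The points of the interval at which $\theta x-\psi$ is within $c\min(|\theta|,1)$ of $2\pi\mathbb Z$ have measure at most $c_0/2$ when $c$ is small. They thus carry at most half of the mass of $l_k$.

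For large $n$, define $N$ by $t_N\le\Gamma_n<t_{N+1}$, so that $N\sim\Gamma_n/L$. Condition on the path of $\xi$ outside the cores of the blocks $k_0\le k<N$. By the Markov property at grid times, these $A_k$ are then independent, with laws $\cL(A_k|O_k)$, and $S_{\Gamma_n}-\sum_kA_k$ is a constant. Let $\Omega_N$ be the event that at least $c_0N/2$ of these blocks are good. By \eqref{cov}, the number of good blocks has variance $O(N)$. Hence
\begin{equation}\label{good}
\PE(\Omega_N^c)\le C/N .
\end{equation}

\begin{lemma}\label{lemhigh}
We have $\sigma_F^2>0$. The law of $\Sigma_n=(\En-m_n)/\sqrt{v_n}$ can be written $\varrho+\mathfrak q(x)dx$, where both terms are nonnegative, $\varrho(\R)\le C/N$, the continuous function $\mathfrak q$ vanishes outside $[-C\sqrt N,C\sqrt N]$, and
\[
\int_{|u|\ge\log N}|\widehat{\mathfrak q}(u)|\,du\le CN^{-2}.
\]
\end{lemma}

\begin{proof}
On $\Omega_N$, expand the conditional law of $S_{\Gamma_n}$ by means of \eqref{split}, and keep the convolution products which contain at least $c_0^2N/4$ factors $l_k$. By \eqref{good} and Chebyshev's inequality for the binomial law, the total mass left out is at most $C/N$. By \eqref{fourier}, each product kept has a Fourier transform bounded by $e^{-cN\theta^2}$ for $|\theta|\le1$, with $L^1$ norm at most $Ce^{-cN}$ on $\{|\theta|>1\}$. The same bounds hold for their mixture.

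Thus, up to a mass $C/N$, the variable $S_{\Gamma_n}$ has a density bounded by $C/\sqrt N$. This forces $\Var(S_{\Gamma_n})\ge cN$, and $\sigma_F^2>0$ by Lemma \ref{lemvar}. The other claims follow by rescaling, since $|S_{\Gamma_n}|\le CN$.
\end{proof}

\section{Study of the characteristic function}\label{secchar}

We follow Tikhomirov's method \cite{Ti}. The good blocks supply a Gaussian damping factor in every error term, and this avoids any logarithmic loss.

\begin{lemma}\label{lemlow}
Let $\chi(u)=\E e^{iu\Sigma_n}$ and $\mathcal R(u)=\chi(u)-e^{-u^2/2}$. For $|u|\le2\log N$,
\[
|\mathcal R(u)|+|\mathcal R'(u)|\le CN^{-\delta}(1+|u|)^{-2}.
\]
\end{lemma}

\begin{proof}
Write $\bar S=S_{\Gamma_n}-\E S_{\Gamma_n}=\sum_{k=0}^N\bar G_k$, where the $\bar G_k$ are the centred block sums and the last one is stopped at $\Gamma_n$. They are uniformly bounded. Put $\bar G_k=0$ for other indices. Fix $k\in[0,N]$ and $|\theta|\le1$, and set
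\[
D_0=\bar G_k,\qquad D_j=\bar G_{k-j}+\bar G_{k+j},\qquad\psi_j=\exp\Big(i\theta\sum_{l\ge j}D_l\Big),\qquad\epsilon_j=e^{i\theta D_j}-1 .
\]
Then $\psi_0=e^{i\theta\bar S}$, $\psi_j-\psi_{j+1}=\epsilon_j\psi_{j+1}$ and $|\epsilon_j|\le C|\theta|$. Choose $r'\in(1+2\delta,r)$ and put
\[
\Xi=e^{-cN\theta^2}+N^{-(1-r'/r)}.
\]

\emph{Step 1: two bounds.} Let $l\le c_0N/10$. The cores of the blocks at distance more than $l$ from $k$ do not affect $D_0,\dots,D_l$. Integrating them out replaces $\psi_{l+1}$ by a variable $\tilde\psi$ which depends on the same blocks and satisfies $|\tilde\psi|\le1$. On $\Omega_N$ at least $c_0N/4$ of these blocks are good, so $|\tilde\psi|\le e^{-cN\theta^2}$ by \eqref{split} and \eqref{fourier}. With \eqref{good}, this gives
\begin{equation}\label{K0}
|\E[U\psi_{l+1}]|\le C\|U\|_\infty\,\Xi\qquad\text{for any function $U$ of }D_0,\dots,D_l .
\end{equation}

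Now let $l\ge1$ be arbitrary. Let $U$ be a function of $D_0,\dots,D_j$ and $U'$ a function of $(D_i)_{j'\le i\le l}$, where $j+l/2\le j'\le l+1$. We claim that
\begin{equation}\label{K1}
|\Cov(U,U'\psi_{l+1})|\le C\|U\|_\infty\|U'\|_\infty\,l^{-r'}\,\Xi .
\end{equation}
For $l>c_0N/10$ this follows directly from \eqref{cov}. Otherwise, replace $\psi_{l+1}$ by $\tilde\psi$ and split according to whether $|\tilde\psi|\le e^{-cN\theta^2}$. By \eqref{cov} and \eqref{good}, the two parts contribute the factors $l^{-r}e^{-cN\theta^2}$ and $\min(l^{-r},N^{-1})\le l^{-r'}N^{-(1-r'/r)}$. This proves \eqref{K1}.

\emph{Step 2: expansion.} Let $M=\lceil\sqrt N\rceil$ and $U_j=D_0\epsilon_j$. Since $\E D_0=0$,
\[
\E[D_0\psi_0]=\sum_{j\ge0}\E[U_j\psi_{j+1}].
\]
By \eqref{K1} with $U=D_0$, the terms $j>M$ sum to $O(|\theta|M^{-2\delta}\Xi)$. For $j\le M$, write
\[
\E[U_j\psi_{j+1}]=\E U_j\,\E\psi_{j+1}+\sum_{l=j+1}^{2M}\Cov(U_j,\epsilon_l\psi_{l+1})+\Cov(U_j,\psi_{2M+1}).
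\]
The last term is $O(|\theta|M^{-r'}\Xi)$, and its sum over $j\le M$ is $O(|\theta|M^{-2\delta}\Xi)$.

Each middle term is $O(\theta^2l^{-r'}\Xi)$. For $j\le l/2$ this is \eqref{K1}. For $j>l/2$ it follows from \eqref{cov}, \eqref{K0}, \eqref{K1} and the identity
\[
\Cov(U_j,\epsilon_l\psi_{l+1})=\Cov(D_0,\epsilon_j\epsilon_l\psi_{l+1})-\Cov(D_0,\epsilon_j)\,\E[\epsilon_l\psi_{l+1}].
\]
Since $\sum_{l\le2M}l^{1-r'}\le CM^{1-2\delta}$, the middle terms sum to $O(\theta^2M^{1-2\delta}\Xi)$.

For the first term, \eqref{cov} gives
\[
|\E[D_0D_j]|\le C(1+j)^{-r},\qquad\E U_j=i\theta\,\E[D_0D_j]+O\big(\theta^2(1+j)^{-r}\big).
\]
By \eqref{K0}, $\E\psi_0$ and $\E\psi_{j+1}$ are $O(\Xi)$, and their difference is $O((1+j)|\theta|\Xi)$. Summing over $j\le M$, and adding back the terms $i\theta\,\E[D_0D_j]\,\E\psi_0$ for $j>M$, we arrive at
\[
\E[\bar G_ke^{i\theta\bar S}]=i\theta\,\E[\bar G_k\bar S]\,\E e^{i\theta\bar S}+O\big((|\theta|+\theta^2\sqrt N)N^{-\delta}\,\Xi\big),
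\]
uniformly in $k$.

\emph{Step 3: the differential equation.} Sum over $k$ and take $\theta=u/\sqrt{\Var\bar S}$, where $\Var\bar S$ is of exact order $N$. For $|u|\le2\log N$,
\[
|\chi'(u)+u\chi(u)|\le CN^{-\delta}(|u|+u^2)\big(e^{-cu^2}+N^{-(1-r'/r)}\big)\le CN^{-\delta}(1+|u|)^{-3}.
\]
We have $\mathcal R(u)=\int_0^ue^{(v^2-u^2)/2}(\chi'(v)+v\chi(v))dv$. Splitting the integral at $u/2$ gives $|\mathcal R(u)|\le CN^{-\delta}(1+|u|)^{-3}$. The bound on $\mathcal R'=\chi'+u\chi-u\mathcal R$ follows.
\end{proof}

\section{Proof of the main theorems}\label{secproof}

\noindent\textbf{Proof of Theorem \ref{thlocal}.} $(a)$ Lemmas \ref{lemvar} and \ref{lemhigh} give $v_n\to\sigma_F^2>0$. Let $\mathsf k$ be a Schwartz function whose Fourier transform equals $1$ on $[-1,1]$ and $0$ outside $[-2,2]$. Put $\mathsf k_N(x)=(\log N)\,\mathsf k(x\log N)$, $\mathfrak n=\mathfrak n_{0,1}$ and $f=(\cL(\Sigma_n)-\mathfrak n)*\mathsf k_N$. By Lemma \ref{lemlow},
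\[
\|f\|_\infty+\|f\|_1\le C\big(\|\hat f\|_1+\|\hat f\|_2+\|\hat f'\|_2\big)\le CN^{-\delta}.
\]
By Lemma \ref{lemhigh}, $\varrho*\mathsf k_N$ is $O(N^{-1}\log N)$ in $L^1$ and in $L^\infty$. By the same lemma, the functions $\mathfrak q-\mathfrak q*\mathsf k_N$ and $\mathfrak n-\mathfrak n*\mathsf k_N$ are uniformly $O(N^{-2})$. Hence
\[
\mathfrak q-\mathfrak n=f-\varrho*\mathsf k_N+O(N^{-2})\qquad\text{uniformly on }\R .
\]
This gives the $L^\infty$ bound. The $L^1$ bound follows by integration over $[-C\sqrt N,C\sqrt N]$, outside which $\mathfrak q$ vanishes and $\mathfrak n$ has exponentially small mass. It remains to write $\En=m_n+\sqrt{v_n}\,\Sigma_n$.

$(b)$ One implication is in $(a)$. Conversely, suppose that $\LF$ fails, and take $D=\R^d$ and $x_*\in\supp\nu$. Then $\Lambda_F$ vanishes on all loops at $x_*$ and, by uniform approximation, on all continuous ones. Close the path $(X_s)_{0\le s\le t+T}$ into such a loop by two segments of duration $1$. This gives
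\[
\Big|\int_0^tF(X^{(s)})\,ds-tF(x_*)\Big|\le4(T+1)\|F\|_\infty ,
\]
so that $\sigma_F^2=0$.\hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{thdonsker}.} We use Herrndorf's theorem \cite[Corollary 1]{He}. It states that a centred sequence, not necessarily stationary, satisfies the invariance principle under three conditions: it is bounded in $L^\mu$ for some $\mu>2$; its strong mixing coefficients satisfy $\sum_j\alpha(j)^{1-2/\mu}<\infty$; and the variance of its $N$-th partial sum, divided by $N$, has a positive limit.

If $\sigma_F>0$, Proposition \ref{propmix} and Lemma \ref{lemvar} show that $(G_k-\E G_k)$ satisfies these conditions, with limit $L\sigma_F^2$. If $\sigma_F=0$, add independent variables $\pm\varepsilon$, apply the theorem, and let $\varepsilon\to0$. Finally $t_k=kL+O(1)$, and the oscillations of $S-\E S$ over the blocks are bounded in $L^\mu$. The largest of the first $N$ oscillations is thus $o(\sqrt N)$ in probability.\hfill$\Box$

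\medskip
\noindent\textbf{Proof of Theorem \ref{thbias}.} Put $\mathcal I(t)=\int_0^te(\gamma(s))ds$, so that $\mathcal I(\Gamma_n)=\sum_{k\le n}\gamma_ke(\gamma_k)$.

\smallskip
\emph{The elliptic case.} By Theorem \ref{thdonsker}, it is enough to prove
\begin{equation}\label{bias}
|\E S_t-t\,\PE_\nu(F)|\le C(1+\mathcal I(t)).
\end{equation}
Take $\varsigma$ slightly larger than $1-a$, so that $\varsigma+a/2<p+a-1$ and Proposition \ref{propmix} holds with some $r>1$. The squared Hellinger distance is at most the relative entropy. So Lemma \ref{lement}$(ii)$ and the Cauchy--Schwarz inequality give
\[
|P_1g(x)-P_1g(y)|\le C|x-y|\big(P_1g^2(x)+P_1g^2(y)\big)^{1/2}.
\]
Let $|f|\le1$ be Borel and $u\ge1$. Taking $g=P_{u-1}f-\nu(f)$, which is bounded by $Cu^{-r}V^\varsigma$, we get
\[
|P_uf(x)-P_uf(y)|\le Cu^{-r}|x-y|\big(V^\varsigma(x)+V^\varsigma(y)\big).
\]
Put $e_j=e(\gamma(t_j))$. By \eqref{mom}, \eqref{strong} and Proposition \ref{propmix},
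\[
\big|\E P_uf(Z_{j+1})-\E P_{u+t_{j+1}-t_j}f(Z_j)\big|\le Cu^{-r}e_j\,\E V^{\varsigma+a/2}(Z_j)\le Cu^{-r}e_j .
\]
Let $t\in[t_{k+1},t_{k+2})$ be a grid time. Let $\tilde X$ solve \eqref{sde} from time $t_k$ on, with $\tilde X_{t_k}=Z_k$. Summing the last bound over $j<k$, with $u=t-t_{j+1}$, yields
\[
\dtv\big(\cL(\tilde X^{(t)}),\PE_\nu\big)\le\beta_k:=C(1+k)^{-r}+C\sum_{j<k}(k-j)^{-r}e_j .
\]
Also, $\|Y^{(t)}-\tilde X^{(t)}\|_T$ has $L^\mu$ norm at most $Ce_k$ whenever $\mu a/2<p+a-1$. For a Lipschitz functional it follows that
\[
|\E F(Y^{(t)})-\PE_\nu(F)|\le C(\beta_k+e_k).
\]
As $r>1$ and $(e_k)$ is nonincreasing, integration in $t$ gives \eqref{bias}. Only \eqref{strong} was used, so $(b)$ follows too. For the functional of $(c)$, the bound becomes
\[
C\big(\beta_k+e_k+\varepsilon+(e_k/\varepsilon)^\mu\big)\qquad\text{for any }\varepsilon>0,
\]
and we choose $\varepsilon=e_k^{\mu/(\mu+1)}$.

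\smallskip
\emph{The case $\cdeux$.} We use a continuous time version of the martingale decomposition of \cite{PP2}. With $H_s=F(Y^{(\un s)})$, define the continuous martingale
\[
M_t=\int_0^\infty\big(\E[H_s|\cF_t]-\E[H_s|\cF_{t\wedge\un s}]\big)ds-\int_0^t\langle\nabla g_F(\xi_s),\sigma(\xi_{\un s})dW_s\rangle .
\]
For each $s$, the first integrand is a bounded martingale in $t$ which varies only on $[\un s,\un s+T]$. So the first integral is $S_t-\int_0^t\E[H_s|\cF_{\un s}]ds+O(1)$, and the increments of $M$ over unit intervals are bounded in $L^2$.

By \eqref{strong}, $|\E[H_s|\cF_{\un s}]-f_F(\xi_{\un s})|\le Ce(\gamma(s))V^{a/2}(\xi_{\un s})$. In It\^o's formula for $g_F(\xi_t)$, the drift differs from $\mathcal Ag_F(\xi_{\un s})$ by at most $C|\xi_s-\xi_{\un s}|V^a(\xi_{\un s})$. Since $3a/2<p+a-1$, Proposition \ref{propmix} gives
\[
\E\sup_{u\le t}|S_u-u\,\PE_\nu(F)-M_u|\le C(1+\mathcal I(t)).
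\]
This implies \eqref{bias}. By the invariance principle for continuous martingales, it remains to show that $\langle M\rangle_t/t\to\sigma_F^2$ in $L^1$.

Let $M^{x,\pi}$ and $M^x$ be the analogous martingales built on $Y^{x,\pi}$ and $X^x$. Under $\PE_\nu$, the latter differs from $\int_0^t(F(X^{(s)})-\PE_\nu(F))ds$ by a bounded quantity. Its increments after time $T$ are stationary, and ergodic because $\nu$ is unique. Hence $\sigma_F^2$ exists and, by the ergodic theorem,
\[
\nu(\Phi_R)\xrightarrow[R\to\infty]{}0,\qquad\text{where }\Phi_R(x)=\E\big|R^{-1}\langle M^x\rangle_R-\sigma_F^2\big| .
\]
Define $\Phi_R^\pi$ in the same way from $M^{x,\pi}$. If $x'\to x$ and $|\pi|\to0$, then $M_R^{x',\pi}\to M_R^x$ in $L^2$. So the brackets converge in $L^1$, and $\Phi_R^\pi(x')\to\Phi_R(x)$. Moreover $\Phi_R^\pi\le C_RV^a$.

Let $u$ be a grid time and $\pi_u$ the grid seen from $u$. The martingale $M_{u+\cdot}-M_u$ is the sum of a bounded martingale, due to the indices $s<u$, and of the martingale built on the scheme restarted at $\xi_u$. By the Kunita--Watanabe inequality, for $R\ge1$,
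\[
\E\big|R^{-1}(\langle M\rangle_{u+R}-\langle M\rangle_u)-\sigma_F^2\big|\le\E\Phi_R^{\pi_u}(\xi_u)+CR^{-1/2}.
\]
Take $u=\un s$ and average over $s\in[0,t]$. The average of the normalized bracket increments differs from $\langle M\rangle_t/t$ by $O(R/t+1/R)$ in $L^1$. By \eqref{LLN} and uniform integrability,
\[
\limsup_{t\to\infty}\E\big|t^{-1}\langle M\rangle_t-\sigma_F^2\big|\le\nu(\Phi_R)+CR^{-1/2}.
\]
Letting $R\to\infty$ ends the proof.\hfill$\Box$

\section{Counterexamples}\label{secex}

We now prove Theorem \ref{thsharp}. In all the examples $\sigma$ and $b(x)+x$ are bounded, so $\mathbf{(S_{1,p})}$ holds for every $p$ with $V=1+|x|^2$. We denote by $U$ the Ornstein--Uhlenbeck process $dU=-U\,dt+dW^1$ and by $\nu_0$ its invariant law. We fix a nonzero $\psi\in\mathcal C_c^\infty(\R)$ and set $\varpi(u)=\frac12\psi''(u)-u\psi'(u)$.

\subsection{Necessity of the step condition}

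For each scheme we construct a bounded Lipschitz $F\ge0$ which vanishes a.s.\ on every solution of \eqref{sde}. Then $\cdeux$ holds with $g_F=0$, and $\sigma_F^2=0$. We shall check that, for large grid times $u$,
\begin{equation}\label{lower}
\E F(Y^{(u)})\ge c\,e(\gamma(u+T))-C\gamma(u).
\end{equation}
Since $h=o(e(h))$, this implies $\E S_t\ge c\,\mathcal I(t)-C$. On the other hand, $\|S_t\|_{L^2}\le C\mathcal I(t)$ by \eqref{strong}. If \eqref{step} fails, the Paley--Zygmund inequality gives $\PE(\En\ge c)\ge c$ along a subsequence, which proves Theorem \ref{thsharp}$(a)$.

\smallskip
\noindent\textsc{Stepwise constant scheme.} Take $X=U$ and $F(\alpha)=1\wedge\sup_{0<t\le T}|\alpha_t-\alpha_{t-}|$. The steps $h_i$ contained in $[u,u+T]$ are at least $\gamma(u+T)$, and their sum is at least $T/2$. For small $h_i$ we have $\PE(|\Delta W_i|\ge e(h_i))\ge h_i$. So, with probability at least $1-e^{-T/2}$, one of these increments exceeds $e(\gamma(u+T))$. The drift contributes $O(\gamma(u))$ in $L^1$, and \eqref{lower} follows.

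\smallskip
\noindent\textsc{Genuine scheme.} As in the finite horizon example of \cite{FL}, we use an identity which the diffusion satisfies and the scheme does not. Let $X=(U,X^2)$, where
\[
dX^2=\big(\varpi(U)+\psi(U)-X^2\big)dt+\psi'(U)\,dW^1 .
\]
With $H(x)=x^2-\psi(x^1)$, where superscripts denote coordinates, we have $dH(X)=-H(X)dt$. So all solutions converge in law to the same limit, which is the only invariant law of $P_T$. Put
\[
F(\alpha)=1\wedge\Big|H(\alpha_T)-H(\alpha_0)+\int_0^TH(\alpha_s)\,ds\Big| .
\]
Let $h_i$ be the steps of $[u,u+T]$, the last one being truncated, and let $U_i$ be the grid values of the first coordinate. By Taylor's formula, step $i$ contributes $-\frac12\psi''(U_i)(\Delta W_i^2-h_i)$ to the expression inside the modulus, plus a remainder. In $L^2$, this remainder is $O(h_i^{3/2})$ and its conditional mean is $O(h_i^2)$. So the expression equals $\mathcal M+O(\gamma(u))$ in $L^2$, where
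\[
\mathcal M=-\tfrac12\sum_i\psi''(U_i)(\Delta W_i^2-h_i).
\]
Let $v=\sum h_i^2$, so that $\frac T2\gamma(u+T)\le v\le T\gamma(u)$. Since the scheme of $U$ converges in law to $\nu_0$, we have $cv\le\E\mathcal M^2\le Cv$. Burkholder's inequality gives $\E\mathcal M^4\le Cv^2$. Hence $\E(1\wedge|\mathcal M|)\ge\E|\mathcal M|-\E\mathcal M^2\ge c\sqrt v-Cv$, and \eqref{lower} follows.\hfill$\Box$

\subsection{Failure of the local theorem for a degenerate diffusion}

The obstruction is a winding number, which makes $S_t$ behave like a lattice variable. Let $X=(U,w)\in\R\times\mathbb C$, where
\[
dw=\Big(i\,\varpi(U)\min\big(1,(3-|w|)_+\big)+\frac1{\max(|w|,1/4)}-1\Big)w\,dt+\big(\tfrac14-|w|\big)_+\,d(W^2+iW^3).
\]
The coefficients are Lipschitz. On the disc $\{|w|\le1/4\}$ we have $\mathcal A|w|^2\ge c$, so $w$ leaves this disc. Afterwards $d|w|=(1-|w|)dt$. On the annulus $\{1/2\le|w|\le2\}$, the argument $\theta$ of $w$ satisfies $d\theta=\varpi(U)dt$.

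\emph{Uniqueness.} An invariant law $\mu$ of $P_T$ is carried by $\{|w|=1\}$ and has first marginal $\nu_0$. For an integer $m\neq0$, the operator
\[
K_mh(u)=\E_u\Big[\exp\Big(im\int_0^T\varpi(U_s)ds\Big)h(U_T)\Big]
\]
is a Hilbert--Schmidt contraction of $L^2(\nu_0)$. If its norm were $1$, it would be attained at some $h\ne0$, and the variable in brackets would a.s.\ be a function of $U_0$. This is impossible, because given $(U_0,U_T)$ the support of $\int_0^T\varpi(U_s)ds$ is a nontrivial interval. Therefore $\int e^{im\theta}h(u)\,d\mu=\int e^{im\theta}K_m^nh(u)\,d\mu\to0$. So $\mu$ is the product of $\nu_0$ and the uniform law on the circle.

\emph{The functional.} Let $\chi$ be smooth, equal to $1$ on $[1/2,2]$ and supported in $(1/4,3)$. Put $g=\psi(u)+\chi(|w|)\sin\theta$ and $F(\alpha)=\mathcal Ag(\alpha_0)$. Then $F$ is bounded and Lipschitz, $\cdeux$ holds, $\PE_\nu(F)=0$ and $\sigma_F^2=\nu_0(\psi'^2)>0$. On the annulus,
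\[
\mathcal Ag=\varpi(u)(1+\cos\theta).
\]

Start the scheme at $(0,1)$, and denote its grid values by $(U_n,w_n)$. As long as $w_n$ is in the annulus, we have for a suitable determination of the argument
\[
|w_{n+1}|-1=(1-\gamma_{n+1})(|w_n|-1)+O(\gamma_{n+1}^2),\qquad\theta_{n+1}-\theta_n=\gamma_{n+1}\varpi(U_n)+O(\gamma_{n+1}^2),
\]
with deterministic constants. If $\sum\gamma_k^2$ is small, $w_n$ therefore never leaves the annulus, and
\[
|S_{\Gamma_n}-\theta_n-\sin\theta_n|\le C\sum_{k\ge1}\gamma_k^2\qquad\text{for all }n .
\]
Now $e^{i(\theta+\sin\theta)}$ is a continuous function of $w$ on the annulus. By \eqref{LLN}, the weighted Ces\`aro means of $\E e^{i(\theta_n+\sin\theta_n)}$ converge to
\[
\frac1{2\pi}\int_0^{2\pi}e^{i(\theta+\sin\theta)}d\theta=-\frac1{2\pi}\int_0^{2\pi}\sin\theta\,\sin(\sin\theta)\,d\theta<0 .
\]
Hence $\E e^{i\sqrt{\Gamma_n}\En}=\E e^{iS_{\Gamma_n}}$ does not tend to $0$ when $\sum\gamma_k^2$ is small enough. By Theorem \ref{thbias}, $\En$ converges in law to $\mathcal N(0,\sigma_F^2)$. Convergence in total variation would force this expectation to tend to $0$. This proves Theorem \ref{thsharp}$(b)$.\hfill$\Box$

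\end{document}
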